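\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarks=false,colorlinks=true,
  linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A $C^*$-simple property-$(T)$ group]
{A Finitely Presented $C^*$-Simple Group with Property $(T)$
That Is Not Properly Proximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct finitely presented $C^*$-simple groups with Kazhdan's
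property $(T)$ that are not properly proximal. We also give a
torsion-free, finitely presented ICC subgroup of $\SL_{18}(\mathbb Z)$
with property $(T)$ that is not properly proximal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The properly proximal groups of Boutonnet, Ioana, and Peterson
\cite{BIP} include lattices in noncompact semisimple Lie groups and, by
recent work of Osin, Toyosawa, and Yang \cite{OTY}, all countable
acylindrically hyperbolic groups. Inner amenable groups are never
properly proximal \cite[Proposition~4.11]{BIP}. The first group known to
have neither property was Caprace's group
$\bF_2[t,t^{-1}]^3\rtimes\SL_3(\bF_2[t^{-1}])$; see
\cite[Section~5.C]{DTDW} and \cite{IPR}. Ma \cite{Ma} extended it to a
finitely generated linear example. Independently, Wang \cite{Wang}
answered a question of Peterson by finding ICC subgroups of
$\SL_7(\mathbb Q)$ with property $(T)$ that are not properly proximal.

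Each of these groups has an infinite abelian normal subgroup, and the
failure of proper proximality is deduced from the action on that
subgroup. In Wang's setting such a subgroup cannot be avoided, because
finitely generated subgroups of $\GL_d(\overline{\mathbb Q})$ with
trivial solvable radical are properly proximal \cite[Section~4]{BIP}.
Likewise, an inner amenable group with property $(T)$ has an infinite
amenable normal subgroup, namely its FC-center. One may therefore ask
whether a group with property $(T)$ and trivial amenable radical must be
properly proximal.

We show that this fails even for finitely presented $C^*$-simple groups.
A group is $C^*$-simple if its reduced $C^*$-algebra is simple. Such a
group has trivial amenable radical, and in particular it is ICC.

\begin{theorem}\label{thm:main}
Fix a prime $p\geq11$, and let $\Gamma$ be the colimit of the triangle of
groups \eqref{eq:triangle}. Then $\Gamma$ is finitely presented, has
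Kazhdan's property $(T)$, is $C^*$-simple, and is not properly proximal.
Every nontrivial normal subgroup of $\Gamma$ contains a nonabelian free
group.
\end{theorem}

The triangle is explicit, and $\Gamma$ acts faithfully and cocompactly
on a locally finite CAT$(-1)$ complex of dimension two. This group has
torsion and is not linear. Our second result strengthens
\cite[Theorem~1.1]{Wang} within the class of linear groups.

\begin{theorem}\label{thm:linear}
Put $\cO=\mathbb Z[\sqrt2]$ and
$q=x_1^2+x_2^2+x_3^2-\sqrt2\,(x_4^2+x_5^2)$, and let
\[
\Gamma'=
\left\{
\begin{pmatrix}
h&a&z\\
0&k&y\\
0&0&1
\end{pmatrix}
:
\begin{array}{l}
h\in\SO(q,\cO),\quad k\in\SL_3(\cO),\\
a\in M_{5\times3}(\cO),\quad y\in\cO^3,\quad z\in\cO^5
\end{array}
\right\}.
\]
Every finite-index subgroup of $\Gamma'$ is finitely presented, has
property $(T)$, is ICC, and is not properly proximal. In particular,
$\SL_{18}(\mathbb Z)$ has a torsion-free subgroup with these four
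properties.
\end{theorem}

In both theorems we rule out proper proximality with the following
criterion, which does not refer to a normal subgroup.

\begin{proposition}\label{prop:criterion}
Let $G$ be a countable group generated by a set $S$. Let
$(\Omega_n,\nu_n)$ be probability spaces and $x_n:\Omega_n\to G$
measurable maps. Assume that
\begin{enumerate}
\item[(A)] $\nu_n(x_n^{-1}(g))\to0$ for every $g\in G$;
\item[(B)] for every $s\in S$ there are a finite set $K_s\subset G$ and
measure-preserving maps $T_{s,n}:\Omega_n\to\Omega_n$ such that
\[
s\,x_n(\omega)\in x_n(T_{s,n}\omega)K_s
\qquad(n\geq1,\ \omega\in\Omega_n).
\]
\end{enumerate}
Then $G$ is not properly proximal.
\end{proposition}

The block matrix groups used below are those of Cornulier
\cite{Cornulier} and Wang \cite{Wang}, over different rings. The idea of
acting on an abelian subgroup by matrices that are bounded at one place
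comes from Caprace's example. To remove the amenable radical, we arrange
that this abelian subgroup is only commensurated, as happens in the
Baumslag--Solitar groups and the groups of Leary and Minasyan \cite{LM}.
Those groups are HNN extensions, so they do not have property $(T)$. We
use instead an enlargement of a triangle of finite $p$-groups of
Kac--Moody--Steinberg type \cite{EJ,CCKW}, and obtain property $(T)$ by
the angle method of \cite{DJ,EJ}. We do not know whether an infinite
simple group with property $(T)$ can fail to be properly proximal.

\section{Proof of the main theorem}\label{sec:proof}

For a countably infinite group $G$, put
\[
\bS(G)=\{f\in\ell^\infty(G):
f(\,\cdot\,g)-f\in c_0(G)\text{ for every }g\in G\}.
\]
By \cite[Theorem~4.3]{BIP}, $G$ fails to be properly proximal exactly
when $\bS(G)$ has a left-invariant state that vanishes on $c_0(G)$.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
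Let $\varphi$ be a weak$^*$ cluster point of the states
$f\mapsto\int f\circ x_n\,d\nu_n$ on $\ell^\infty(G)$. By (A), $G$ is
infinite and $\varphi$ vanishes on $c_0(G)$. Fix $f\in\bS(G)$ and
$s\in S$. The function $f'(g)=\max_{k\in K_s}|f(gk)-f(g)|$ lies in
$c_0(G)$, and (B) gives
\[
|f(sx_n(\omega))-f(x_n(T_{s,n}\omega))|\leq f'(x_n(T_{s,n}\omega)).
\]
Integrating and passing to the limit, we get
$|\varphi(f(s\,\cdot\,))-\varphi(f)|\leq\varphi(f')=0$. Since $S$
generates $G$, the state $\varphi|_{\bS(G)}$ is left-invariant.
\end{proof}

We next collect two facts about block matrices. For a commutative ring
$A$, let
\[
B_{d,r}(A)=
\left\{
\begin{pmatrix}
I_d&a&z\\
0&k&y\\
0&0&1
\end{pmatrix}
:
\begin{array}{l}
k\in\SL_r(A),\quad a\in M_{d\times r}(A),\\
y\in A^r,\quad z\in A^d
\end{array}
\right\}.
\]

\begin{lemma}\label{lem:block-T}
If $A$ is $\bF_p[t]$ or $\mathbb Z[\sqrt2]$ and $r\geq3$, then
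$A^r\rtimes\SL_r(A)$ and $B_{d,r}(A)$ have property $(T)$.
\end{lemma}

\begin{proof}
The group $A^r\rtimes\SL_r(A)$ is a lattice in $K^r\rtimes\SL_r(K)$ with
$K=\bF_p((t^{-1}))$, or in $(\mathbb R^r\rtimes\SL_r(\mathbb R))^2$. So it
has property $(T)$ \cite[Corollary~1.4.16 and Theorem~1.7.1]{BHV}.

There are $d+1$ copies of it in $B_{d,r}(A)$, obtained by letting $k$ vary
together with either $y$ or one row of $a$. Each elementary matrix in the
$z$-block is a commutator of elements of these copies. Hence every element
of $B_{d,r}(A)$ is a product of a bounded number of their elements. A
sequence of almost invariant unit vectors for $B_{d,r}(A)$ is uniformly
almost invariant under each copy, and therefore under the whole group.
This yields a nonzero invariant vector.
\end{proof}

\begin{lemma}\label{lem:block-fp}
For $A=\bF_p[t]$, the group $B_{d,4}(A)$ is finitely presented.
\end{lemma}

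\begin{proof}
Write $B_{d,4}(A)=N\rtimes\Sigma$, where $N$ is defined by $k=I_4$ and
$\Sigma=\SL_4(A)$. The group $\Sigma$ is finitely presented \cite{RS}. Let
$V=A^4$ be the module of columns and $V^*$ the module of rows. Call a
vector, or a tuple of vectors, \emph{primitive} if it extends to a basis.

Let $\widetilde N$ have generators $b(y)$ and $a_j(\xi)$, for primitive
$y\in V$, primitive $\xi\in V^*$, and $1\leq j\leq d$. Its relations are
\[
b(y)b(y')=b(y+y'),\qquad
a_j(\xi)a_j(\xi')=a_j(\xi+\xi'),\qquad
[a_i(\xi),a_j(\xi')]=1
\]
for all primitive pairs $(y,y')$ and $(\xi,\xi')$, together with
\begin{equation}\label{eq:orth}
[a_j(\xi),b(y)]=1\qquad\text{whenever }\xi y=0.
\end{equation}
Since $A$ is a principal ideal domain, $\Sigma$ permutes the generators
and the relations with finitely many orbits. The stabilizer of a generator
is isomorphic to $A^3\rtimes\SL_3(A)$, which is finitely generated by
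Lemma~\ref{lem:block-T}. Thus $\widetilde N\rtimes\Sigma$ is finitely
presented: we add to $\Sigma$ one generator from each orbit, make it
commute with generators of its stabilizer, and impose one relation from
each orbit. There is a $\Sigma$-equivariant homomorphism
$\widetilde N\to N$ that places $y$ in the last column and $\xi$ in the
$j$th row of $a$. We show that it is bijective.

We first extend $b$ to all of $V$. Say that a tuple is \emph{free from} a
set $Z\subset V$ if its image is primitive in $V/V_0$ for some direct
summand $V_0\supset Z$. If $|Z|\leq3$, there is a tuple of length $4-|Z|$
free from $Z$. For $u\in V$ and $w$ free from $\{u\}$, consider the element
$b(u+w)b(w)^{-1}$. If $w'$ is free from $\{u,w\}$, then the pairs
$(u+w,w')$, $(u+w',w)$, and $(w,w')$ are primitive. So $b(w)$ and $b(w')$
commute, and
\[
b(u+w)b(w')=b(u+w+w')=b(u+w')b(w).
\]
Thus $w$ and $w'$ give the same element. Two arbitrary choices $w,w''$ can
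both be compared with a vector free from $\{u,w,w''\}$. Hence
$b(u):=b(u+w)b(w)^{-1}$ is well defined, and it agrees with the original
generator when $u$ is primitive.

Given $u,u'\in V$, choose $(w,w')$ free from $\{u,u'\}$. Each of $w,u+w$
forms a primitive pair with each of $w',u'+w'$, so
\[
b(u+u')=b(u+w)\,b(u'+w')\,b(w')^{-1}b(w)^{-1}=b(u)b(u').
\]
The same argument extends each $a_j$ to a homomorphism on $V^*$ and shows
that all the elements $a_j(\xi)$ commute with one another. A free module of
rank three is additively generated by its primitive vectors. If $y\neq0$
and $\xi y=0$, we may therefore write $\xi$ as a sum of primitive rows
$\xi_0$ with $\xi_0y=0$, and then $y$ as a sum of primitive vectors of
$\ker\xi_0$. So \eqref{eq:orth} holds for all $\xi$ and $y$.

Put $c_j(\xi,y)=[a_j(\xi),b(y)]$. By \eqref{eq:orth}, this element is
unchanged when we add to $y$ a vector killed by $\xi$, or add to $\xi$ a
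row that kills $y$. Let $(v_l)$ and $(v_l^*)$ be dual bases. For $l\neq m$
and $r,s\in A$ we obtain
\begin{align*}
c_j(rv_l^*,sv_l)&=c_j(rv_l^*,sv_l+rsv_m)\\
&=c_j(v_m^*,sv_l+rsv_m)=c_j(v_m^*,rsv_m).
\end{align*}
It follows that $z_j(s)=c_j(v_l^*,sv_l)$ does not depend on $l$, and that
$c_j(rv_l^*,sv_l)=z_j(rs)$. Choosing $l\neq m$ shows that $z_j(s)$ commutes
with all $a_i(rv_m^*)$ and $b(rv_m)$. So $z_j(s)$ is central, and
consequently $z_j$ is additive. Every element of $\widetilde N$ can now be
written as $b(y)\prod_ja_j(\xi_j)\prod_jz_j(s_j)$. The parameters
$y,\xi_j,s_j$ are exactly the entries of its image in $N$, which proves
bijectivity.
\end{proof}

We now construct $\Gamma$. Fix a prime $p\geq11$, and put $A=\bF_p[t]$ and
$R=\bF_p[t,t^{-1}]$. Let $M=M_{4\times5}(R)$, regarded as an additive
group, and let
\[
L=\left\{\begin{pmatrix}k&y\\0&1\end{pmatrix}:
k\in\SL_4(A),\ y\in A^4\right\}.
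\]
The group $\GL_4(R)\times L$ acts on $M$ by $(g,\ell)\cdot m=gm\ell^{-1}$.
Note that $L$ fixes every matrix supported in the last column. We list an
element of $M$ by its rows, $m=(m_1,m_2,m_3,m_4)$. The square-zero
matrices
\[
e_1=t^{-1}E_{14},\qquad e_2=E_{21}+E_{43},\qquad e_3=E_{31}+E_{42}
\]
act by
\begin{gather*}
e_1m=(t^{-1}m_4,0,0,0),\\
e_2m=(0,m_1,0,m_3),\qquad e_3m=(0,0,m_1,m_2).
\end{gather*}
With $F=A^5$, define the $L$-invariant subgroups
\begin{align*}
M_0=M_2=M_3=M_{23}&=F\oplus F\oplus F\oplus F,\\
M_1&=t^{-1}F\oplus F\oplus F\oplus F,\\
M_{12}&=t^{-1}F\oplus t^{-1}F\oplus F\oplus F,\\
M_{13}&=t^{-1}F\oplus F\oplus t^{-1}F\oplus F.
\end{align*}
Then $M_i$ is stable under $e_i$, and $M_{ij}$ is stable under $e_i$ and
$e_j$. For $j\in\{2,3\}$ and $m\in M_1$, the matrix $e_jm$ is, modulo
$M_0$, the first row of $m$ moved to row $j$. Therefore
\begin{equation}\label{eq:transverse}
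M_1+uM_1=M_{1j},\qquad M_1\cap uM_1=M_0
\qquad(u=I+ce_j,\ c\in\bF_p^\times).
\end{equation}

Let $\cP\subset\bF_p[x]$ be the space of polynomials of degree at most two.
Let $U=\cP\rtimes\bF_p$, where $b\in\bF_p$ acts by $f(x)\mapsto f(x+b)$. A
Vandermonde determinant shows that
\begin{equation}\label{eq:basis}
\text{any three of the polynomials $(x+b)^2$ form a basis of $\cP$.}
\end{equation}
Let $X_1,X_2,X_3$ be copies of $\bF_p$. For $i<j$, let $U_{ij}$ be a copy
of $U$ in which $X_i$ is embedded by $c\mapsto cx^2$ and $X_j$ is the
complement $\bF_p$. By \eqref{eq:basis}, $X_i$ and $X_j$ generate $U_{ij}$.

The maps $X_i\ni c\mapsto I+ce_i$ extend to homomorphisms
$U_{ij}\to\GL_4(R)$. For $U_{23}$, we use the quotient $U\to\bF_p^2$ that
records the coefficient of $x^2$ and the translation, together with
$e_2e_3=e_3e_2$. For $U_{12}$, we compute
\[
(I+be_2)\,e_1\,(I-be_2)=t^{-1}\bigl(E_{14}+b(E_{24}-E_{13})-b^2E_{23}\bigr).
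\]
So there is a linear map $\theta$ on $\cP$ that sends each $(x+b)^2$ to
this matrix. It intertwines translation by $b$ with conjugation by
$I+be_2$, and any product of two of its values is zero. Hence
$f\mapsto I+\theta(f)$ gives the extension. The case of $U_{13}$ follows by
exchanging the indices $2$ and $3$.

Using these actions on $M$, we define
\begin{equation}\label{eq:triangle}
\begin{gathered}
G_0=M_0\rtimes L,\qquad G_i=M_i\rtimes(X_i\times L),\\
G_{ij}=M_{ij}\rtimes(U_{ij}\times L)\qquad(1\leq i<j\leq3).
\end{gathered}
\end{equation}
The inclusions $G_0\leq G_i,G_j\leq G_{ij}$ form a triangle of groups, and
$\Gamma$ is its colimit. Inside $G_{ij}$ we have $G_i\cap G_j=G_0$, and
$G_i\cup G_j$ generates $G_{ij}$ by \eqref{eq:transverse}. Each of the
seven groups contains $G_0\cong B_{4,4}(A)$ with finite index. By
Lemmas~\ref{lem:block-T} and~\ref{lem:block-fp}, all of them are finitely
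presented and have property $(T)$.

Let $\mathcal L_{ij}$ be the finite bipartite graph with vertex set
$G_{ij}/G_i\sqcup G_{ij}/G_j$ and edge set $G_{ij}/G_0$.

\begin{lemma}\label{lem:girth}
The graphs $\mathcal L_{12}$ and $\mathcal L_{13}$ have girth at least $6$,
and $\mathcal L_{23}$ has girth at least $8$.
\end{lemma}

\begin{proof}
A cycle of length $2r$ in $\mathcal L_{ij}$ gives a relation
\[
g_1h_1\cdots g_rh_r=1,\qquad
g_l\in G_i\setminus G_0,\quad h_l\in G_j\setminus G_0.
\]
Suppose that $r\leq3$, and project this relation to $U_{ij}$. Then $g_l$
maps to some $c_lx^2$. Since $G_j=G_0X_j$, the element $h_l$ maps to a
nonzero $b_l\in X_j$. With $\beta_l=b_1+\dots+b_{l-1}$, the relation
becomes
\[
b_1+\dots+b_r=0,\qquad \sum_{l=1}^r c_l(x+\beta_l)^2=0.
\]
The first equation shows that $r\geq2$ and that $\beta_1,\dots,\beta_r$ are
distinct. By \eqref{eq:basis}, every $c_l$ is zero, so
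$g_l\in M_i\rtimes L$. For $i=2$ this contradicts $g_l\notin G_0$.

It remains to exclude $i=1$ and $r=2$. The group
$M_{1j}\rtimes(X_j\times L)$ acts affinely on $M_{1j}/M_0$, and the
stabilizer of $0$ is $G_j$. The elements $g_1,g_2$ preserve the subspace
$M_1/M_0$, and $g_2h_2\cdot0$ is a nonzero vector of this subspace. By
\eqref{eq:transverse}, $h_1$ moves that vector out of $M_1/M_0$. Hence
$g_1h_1g_2h_2\cdot0\neq0$, a contradiction.
\end{proof}

Since $\frac13+\frac13+\frac14<1$, the Gersten--Stallings theorem applies
\cite{Stallings}, \cite[Theorem~II.12.28]{BH}. It shows that the groups
\eqref{eq:triangle} embed in $\Gamma$ and that $\Gamma$ acts isometrically
on a CAT$(-1)$ triangle complex $Y$. A strict fundamental domain is a
hyperbolic triangle $\sigma$ with angles $\pi/3,\pi/3,\pi/4$. The
stabilizers of $\sigma$, its sides, and its vertices are $G_0$, the $G_i$,
and the $G_{ij}$. The vertex links are the graphs $\mathcal L_{ij}$, so $Y$
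is locally finite.

\begin{lemma}\label{lem:T}
The group $\Gamma$ has property $(T)$.
\end{lemma}

\begin{proof}
In a unitary representation, write $P_Z$ for the projection onto the
vectors fixed by a subgroup $Z$.

We begin with an estimate. Let $W$ be an abelian normal subgroup of the
group being represented, with $P_W=0$. Let $W'\leq W$, and let $X$ be a
subgroup of order $p$ such that any $\kappa+1$ of the groups $uW'u^{-1}$,
$u\in X$, generate $W$. The projections $P_{uW'u^{-1}}$ commute, and any
$\kappa+1$ of them have product zero. So their sum is at most $\kappa$. On
an $X$-invariant vector they all have the same expectation. Therefore
\begin{equation}\label{eq:angle}
\|P_{W'}P_X\|^2\leq\kappa/p.
\end{equation}

Put $\varepsilon=\sqrt{2/p}<1/2$. We claim that
$\|P_{G_i}P_{G_j}\|\leq\varepsilon$ in every representation $\cH$ of
$G_{ij}$ without nonzero invariant vectors. Since $M_{ij}$ is normal, we
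may treat the cases $P_{M_{ij}}=0$ and $P_{M_{ij}}=1$ separately.

Suppose that $P_{M_{ij}}=0$. If $(i,j)=(2,3)$, then $P_{G_i}=0$. If $i=1$,
then \eqref{eq:transverse} lets us apply \eqref{eq:angle} with $W=M_{1j}$,
$W'=M_1$, $X=X_j$, and $\kappa=1$. This gives
$\|P_{G_1}P_{G_j}\|\leq\|P_{M_1}P_{X_j}\|\leq p^{-1/2}$.

Suppose that $P_{M_{ij}}=1$, so that $\cH$ is a representation of
$U_{ij}\times L$. The ranges of $P_{G_i}$ and $P_{G_j}$ lie in $P_L\cH$. This
space is a representation of $U_{ij}$ without nonzero invariant vectors,
and on it the two projections are $P_{X_i}$ and $P_{X_j}$. On its
$\cP$-invariant part, $P_{X_j}=0$. On the complementary part,
\eqref{eq:basis} lets us apply \eqref{eq:angle} with $W=\cP$, $W'=X_i$,
$X=X_j$, and $\kappa=2$. The claim follows.

Now take a representation of $\Gamma$, and put $Q_i=1-P_{G_i}$ and
$\Delta=Q_1+Q_2+Q_3$. The operator $Q_i+Q_j$ vanishes on the
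$G_{ij}$-invariant vectors. On their orthogonal complement it is at least
$1-\varepsilon$, because $\|P+P'\|\leq1+\|PP'\|$ for any projections
$P,P'$. Thus $(Q_i+Q_j)^2\geq(1-\varepsilon)(Q_i+Q_j)$. Summing over $i<j$
gives
\[
\Delta^2+\Delta\geq2(1-\varepsilon)\Delta,
\qquad\text{that is,}\qquad
\Delta^2\geq(1-2\varepsilon)\Delta.
\]
If $(\xi_n)$ are almost invariant unit vectors, then property $(T)$ for the
$G_i$ gives $\|\Delta\xi_n\|\to0$. So $0$ is an isolated point of the
spectrum of $\Delta$. The kernel of $\Delta$ is then nonzero, and it
consists of $\Gamma$-invariant vectors.
\end{proof}

\begin{lemma}\label{lem:normal}
Every nontrivial normal subgroup $N$ of $\Gamma$ contains two loxodromic
isometries of $Y$ with no common fixed point in $\partial Y$.
\end{lemma}

\begin{proof}
Suppose first that $N$ has a bounded orbit. Then it fixes a point, and
hence a vertex, since the action preserves types. By normality it fixes
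the whole orbit $\Gamma v$ of some vertex $v$ of $\sigma$. Choose
$g\notin G_0$ in the stabilizer of the side opposite to $v$. As $\sigma$ is
acute, the altitudes of $\sigma$ and $g\sigma$ from $v$ and $gv$ meet at an
interior point of that side. They form a local geodesic, hence the
geodesic from $v$ to $gv$. So $N$ fixes an interior point of $\sigma$, and
$N\leq G_0$.

If $m\in N\cap M_0$, then conjugation inside $G_i$ shows that $(I+e_i)m$
lies in $N\cap M_i\subset G_0\cap M_i=M_0$. Thus $N\cap M_0$ is stable
under $e_1,e_2,e_3$. If $m\neq0$, one of $e_2e_3m$, $e_3m$, $e_2m$, $m$ has
the form $(0,0,0,f)$ with $f\neq0$. But
\[
(e_2e_3e_1)^n(0,0,0,f)=(0,0,0,t^{-n}f),
\]
which lies outside $M_0$ for large $n$. Hence $N\cap M_0$ is trivial. Both
$N$ and $M_0$ are normal in $G_0$, so they commute. Since $L$ acts
faithfully on $M_0$, we get $N\leq M_0$. Then $N$ is trivial, contrary to
assumption.

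So $N$ has unbounded orbits. We use Gromov's classification of actions on
hyperbolic spaces \cite[Section~3]{CCMT}. If the conclusion fails, then
either the limit set of $N$ has one or two points, or $N$ has a unique
fixed point in $\partial Y$. In each case a subgroup $\Gamma_1$ of index at
most two in $\Gamma$ fixes a point of $\partial Y$. The associated Busemann
homomorphism $\Gamma_1\to\mathbb R$ is trivial by Lemma~\ref{lem:T}, so
$\Gamma_1$ preserves a Busemann function. This is impossible, because
Busemann functions are unbounded and $\Gamma_1$ acts cocompactly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Gamma$ is a finite colimit of finitely presented groups, so it
is finitely presented. It has property $(T)$ by Lemma~\ref{lem:T}. The
statement about normal subgroups follows from Lemma~\ref{lem:normal} and
the ping-pong lemma.

To prove $C^*$-simplicity, consider the homomorphism
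\[
\Gamma\longrightarrow M\rtimes(\GL_4(R)\times L)
\]
given by the natural maps on the groups $G_{ij}$, and let $D$ be its
kernel. Then $D$ is nontrivial, since it contains the commutator subgroup
of $U_{23}$. Also $D\cap G_{ij}\leq U_{ij}$ is finite, so $D$ acts properly
on the locally finite complex $Y$. By Lemma~\ref{lem:normal}, $D$ is not
virtually cyclic and contains a loxodromic element, which has the WPD
property by properness. Hence $D$ is acylindrically hyperbolic
\cite[Theorem~1.2]{Osin}.

Such a group has a maximal finite normal subgroup, and it is $C^*$-simple
when that subgroup is trivial \cite[Theorems~2.24 and~2.35]{DGO}. The
maximal finite normal subgroup of $D$ is normal in $\Gamma$, so it is
trivial by Lemma~\ref{lem:normal}. Thus $D$ is $C^*$-simple.

The centralizer $C_\Gamma(D)$ fixes the attracting and repelling points of
every loxodromic element of $D$. It therefore fixes at least four points of
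$\partial Y$ and contains no loxodromic element. Being normal in $\Gamma$,
it is trivial by Lemma~\ref{lem:normal}. A group is $C^*$-simple if it has
a normal subgroup such that both this subgroup and its centralizer are
$C^*$-simple \cite[Theorem~1.4]{BKKO}. So $\Gamma$ is $C^*$-simple.

Finally, we apply Proposition~\ref{prop:criterion} with
$S=G_1\cup G_2\cup G_3$. Let $\Lambda_n\leq M_0$ be the finite group of
matrices that are supported in the last column and have entries of degree
less than $n$. Let $C=\bF_p\,t^{-1}E_{15}\leq M_1$. The groups $G_2$ and
$G_3$ normalize $\Lambda_n$, because $L$ fixes it pointwise and $e_2,e_3$
have constant entries. The group $G_1$ normalizes $\Lambda_n\oplus C$,
because $e_1\Lambda_n\subset\Lambda_n\oplus C$ and $e_1C=0$.

Give $\Omega_n=\Lambda_n\oplus C$ the uniform measure, and let $x_n$ be its
inclusion in $\Gamma$. Condition (A) holds since $|\Omega_n|\to\infty$. For
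$s\in G_1$, let $T_{s,n}$ be conjugation by $s$, and take $K_s=\{s\}$. For
$s\in G_2\cup G_3$, put $T_{s,n}(\lambda c)=(s\lambda s^{-1})c$ for
$\lambda\in\Lambda_n$ and $c\in C$. This is a permutation of $\Omega_n$, and
\[
s\lambda c=T_{s,n}(\lambda c)\,(c^{-1}sc).
\]
So (B) holds with $K_s=\{c^{-1}sc:c\in C\}$. Hence $\Gamma$ is not properly
proximal.
\end{proof}

The last step also shows that $\Gamma$ commensurates the infinite abelian
group $\Lambda=\bigcup_n\Lambda_n$. This implies that $\Gamma$ is not linear
over any field. Otherwise $\Gamma$ would normalize the identity component
of the Zariski closure of $\Lambda$, and would have an infinite abelian
normal subgroup.

\section{Proof of the linear theorem}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $u\mapsto\bar u$ denote the Galois conjugation of $\cO$, and put
$H=\SO(q,\cO)$. The form $q$ has signature $(3,2)$ and $\bar q$ is positive
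definite. So $H$ is an arithmetic lattice in $\SO(3,2)$, and it has
property $(T)$ \cite[Theorems~1.6.1 and~1.7.1]{BHV}. Since
$\Gamma'=B_{5,3}(\cO)\rtimes H$, Lemma~\ref{lem:block-T} and
\cite[Proposition~1.7.6]{BHV} give property $(T)$ for $\Gamma'$. Arithmetic
groups are finitely presented \cite[Chapter~4]{PR}, and $\Gamma'$ is an
extension of $H\times\SL_3(\cO)$ by a finitely generated nilpotent group.
So $\Gamma'$ is finitely presented.

For $z\in\cO^5$, let $w_z\in\Gamma'$ be the element with $h=I_5$, $k=I_3$,
$a=0$, and $y=0$. These elements are central in $B_{5,3}(\cO)$, and
$hw_zh^{-1}=w_{hz}$ for $h\in H$. Suppose that $g\in\Gamma'$ has a
centralizer of finite index. Then $g$ commutes with the matrix unit
$E_{ij}$ for every position $(i,j)$ in the $a$-block or the $y$-block. For
each such position, column $i$ and row $j$ of $g$ vanish off the diagonal,
and $g_{ii}=g_{jj}$. Hence $g=w_z$ for some $z$. This $z$ is fixed by a
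finite-index subgroup of $H$, so $z=0$ by the Borel density theorem. Thus
$\Gamma'$ is ICC.

We apply Proposition~\ref{prop:criterion} with $S=B_{5,3}(\cO)\cup H$.
Identify $\cO^5$ with a lattice in $\mathbb R^5\times\mathbb R^5$ by
$z\mapsto(z,\bar z)$, and let $h\in H$ act on this space by $(h,\bar h)$.
Choose a bounded Borel fundamental domain $\mathcal F$ for the lattice. For
$v\in\mathbb R^5$, let $[v]\in\cO^5$ be the lattice point with
$(0,v)\in[v]+\mathcal F$. Put
\[
\Omega_n=\{v\in\mathbb R^5:\bar q(v)\leq n\},\qquad x_n(v)=w_{[v]},
\]
and give $\Omega_n$ normalized Lebesgue measure. The fibers of
$v\mapsto[v]$ are bounded, so (A) holds. For $s\in B_{5,3}(\cO)$, take
$T_{s,n}=\mathrm{id}$ and $K_s=\{s\}$. For $h\in H$, the map
$T_{h,n}v=\bar hv$ preserves $\Omega_n$ and its measure, and
\[
h\,w_{[v]}=w_{[\bar hv]}\;w_{h[v]-[\bar hv]}\;h.
\]
The lattice point $h[v]-[\bar hv]$ lies in the bounded set
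$\mathcal F-h\mathcal F$. It therefore ranges over a finite set that
depends only on $h$. So (B) holds, and $\Gamma'$ is not properly proximal.

All four properties pass to finite-index subgroups; for the last one, see
\cite[Proposition~1.6]{BIP}. Restriction of scalars embeds
$\Gamma'\leq\SL_9(\cO)$ in $\SL_{18}(\mathbb Z)$. Its intersection with the
principal congruence subgroup of level $3$ is torsion-free by Minkowski's
lemma.
\end{proof}

\end{document}
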